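\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the classification of homogeneous\\[4pt] locally compact finite rank median spaces}\\ \bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Messaci showed that the spaces $(\RR^n,\ell^1)$ are the only connected, locally compact median spaces of finite rank whose isometry group is transitive. We give a short elementary proof, which counts the branches at one well-chosen point of a convex cube and then enlarges the cube. The proof needs only separability in place of local compactness, and it does not use completeness.
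\end{abstract}

\tableofcontents

\section{Introduction}

Median spaces are a common generalization of real trees and of CAT$(0)$ cube complexes with their $\ell^1$-metric. They are the metric spaces in which any three points have exactly one point lying between each two of them. The role of dimension is played by the rank, which is $1$ for a tree and $n$ for $(\RR^n,\ell^1)$. General references are \cite{Roller}, \cite{CDH} and \cite{Bow_book}.

Call a metric space \term{homogeneous} if its isometry group is transitive. Universal real trees and their finite products are homogeneous connected median spaces of finite rank, and they carry a great variety of transitive actions (see \cite{Azuelos}). Messaci proved that local compactness leaves only the flat examples (\cite{Messaci}, Theorem 1.1):

\begin{thm}[Messaci]\label{main}
A homogeneous connected locally compact median space of finite rank $n$ is isometric to $(\RR^n,\ell^1)$.
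\end{thm}

The purpose of this paper is to give a simpler proof. A space as in Theorem \ref{main} is separable, and that is all we shall use:

\begin{thm}\label{separable}
A homogeneous connected separable median space of finite rank $n$ is isometric to $(\RR^n,\ell^1)$.
\end{thm}

The space is not assumed to be complete. Connectedness, separability and finite rank are all needed, as shown respectively by $\ZZ^n$, the universal real trees and $L^1([0,1])$.

The proof has three steps. First, the space contains a convex $n$-cube. Second, by separability some point of this cube is the projection of no other point, so at most $2n$ branches leave it. By homogeneity the same bound holds everywhere. Nothing can then be attached to the interior of a convex $n$-cube, since the cube already supplies $2n$ branches there. Third, any face of such a cube can be pushed outwards by a fixed amount, so that arbitrarily large balls lie in cubes.

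The only earlier proof of Theorem \ref{main} that we know is the one in Sections 3--5 of \cite{Messaci} (we refer throughout to the arXiv version). It goes through the duality with measured poc sets, an embedding theorem for convex hulls, the study of hyperplanes, and a compactness criterion proved by induction on the rank. None of these appears here. From median geometry we take only the basic properties of the projection onto an interval, Helly's theorem and the separation theorem. We do not reprove the compactness criterion of \cite{Messaci}, nor its theorem on discrete orbits.

Two ingredients come from earlier work. The existence of a convex $n$-cube was shown by Haettel (\cite{Haettel}, Section 3), and it is also Lemma 5.9 of \cite{Messaci}. We include a proof, based on the standard product decomposition of the hull of a median cube (see for instance \cite{BBS}, Section 1). The idea of moving along the diagonal of the cube to produce too many branches is Messaci's (\cite{Messaci}, proof of Theorem 5.1(2)). What we add is its use with balls in a separable space (Lemma \ref{fibre}), the count of branches (Proposition \ref{ball}) and the extension lemma (Lemma \ref{extension}).

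\subsection{Structure of the paper}
Section \ref{prelim} collects the standard facts that we use. Section \ref{boxes} constructs convex boxes. Section \ref{transitive} proves Theorems \ref{main} and \ref{separable}, and ends with a comment on the dichotomy from which Theorem \ref{main} is derived in \cite{Messaci}.

\section{Preliminaries}\label{prelim}

\subsection{Median spaces and projections}
The \term{interval} between two points of a metric space $(X,d)$ is
\[
[a,b]=\{x\in X \mid d(a,x)+d(x,b)=d(a,b)\}.
\]
A non-empty metric space is \term{median} if $[a,b]\cap[b,c]\cap[a,c]$ always consists of one point, written $m(a,b,c)$. A subset is \term{convex} if it contains the interval between any two of its points. We write $B(x,r)$ for the open ball, and $e_1,\dots,e_n$ for the standard basis of $\RR^n$.

\begin{prop}[See \cite{CDH}, Section 2, or \cite{Bow_book}]\label{projection}
Every interval $I=[a,b]$ of a median space $X$ is convex. The \term{projection} $\pi_I=m(a,b,\cdot)$ is a $1$-Lipschitz retraction of $X$ onto $I$, preimages of convex sets under it are convex, and
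\begin{equation}\label{gate}
\pi_I(x)\in[x,z]\qquad\text{for all } x\in X,\ z\in I.
\end{equation}
\end{prop}

In particular, the intervals of a connected median space are connected.

\subsection{Halfspaces and rank}
A \term{halfspace} is a subset $\hh$ such that $\hh$ and $\hh^c$ are non-empty and convex. Two halfspaces are \term{transverse} if each side of one meets each side of the other. The \term{rank} of $X$ is the largest size of a family of pairwise transverse halfspaces.

\begin{thm}[\cite{Roller}, Theorems 2.2 and 2.8]
The following hold in a median space.
\begin{enumerate}
\item (Helly) Finitely many pairwise intersecting convex sets have a common point.
\item (Separation) If $C,C'$ are disjoint non-empty convex sets, some halfspace contains $C$ and is disjoint from $C'$.
\end{enumerate}
\end{thm}

\subsection{Intervals as lattices}\label{lattices}
For $x,y$ in an interval $[a,c]$, set
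\[
x\wedge y=m(a,x,y),\qquad x\vee y=m(c,x,y),\qquad |x|=d(a,x).
\]
Let $\HH(a,x)$ be the set of halfspaces that contain $x$ but not $a$. All of them contain $c$. The map $x\mapsto\HH(a,x)$ is injective by separation. It turns $\wedge$ and $\vee$ into $\cap$ and $\cup$, because a halfspace contains the median of three points exactly when it contains at least two of them. Thus $[a,c]$ is a distributive lattice, in which $x\le y$ means $x\in[a,y]$. The definition of the median, together with $d(c,x)=|c|-|x|$, gives
\begin{equation}\label{valuation}
d(x,y)=|x|+|y|-2|x\wedge y|=2|x\vee y|-|x|-|y|.
\end{equation}
In particular $|x\vee y|=|x|+|y|$ whenever $x\wedge y=a$.

\section{A construction of convex boxes}\label{boxes}

In this section $X$ is a connected median space of finite rank $n\ge1$. We show that a convex box is obtained as soon as one has the edges at one of its corners.

\begin{defi}
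A \term{star} at $a\in X$ is a family of points $a_1,\dots,a_k$, different from $a$, such that $a\in[a_i,a_j]$ whenever $i\ne j$.

A \term{box} with sides $l_1,\dots,l_n>0$ is a convex subset of $X$ isometric to $\prod_{i=1}^n[0,l_i]$ with the $\ell^1$-metric. A \term{cube} of radius $r$ is a box identified with $[-r,r]^n$. Its \term{centre} is the point $0$.
\end{defi}

By convexity, the interval of $X$ between two points of a box is the product of the real intervals between their coordinates. In particular a box $Q$ is the interval between two opposite corners, so it has a projection $\pi_Q$.

\begin{prop}\label{box}
\begin{enumerate}
\item If a star $a_1,\dots,a_n$ at $a$ lies in an interval $[a,c]$, then $X$ contains a box with sides $d(a,a_1),\dots,d(a,a_n)$.
\item Such a star exists. Consequently $X$ contains a cube.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In the lattice $[a,c]$ we have $a_i\wedge a_j=a$ for $i\neq j$. Let $b=a_1\vee\dots\vee a_n$. By distributivity, the map
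\[
[a,b]\longrightarrow\prod_{i=1}^n[a,a_i],\qquad x\longmapsto(x\wedge a_1,\dots,x\wedge a_n)
\]
is a bijection, whose inverse is the join of the coordinates. Hence $|x|=\sum_i|x\wedge a_i|$ on $[a,b]$, and (\ref{valuation}) shows that the map is an isometry onto the $\ell^1$-product.

Each factor is totally ordered. Indeed, suppose that $x,y\in[a,a_1]$, say, are incomparable. Choose one halfspace from each of the non-empty sets
\[
\HH(a,x)\setminus\HH(a,y),\quad \HH(a,y)\setminus\HH(a,x),\quad \HH(a,a_2),\ \dots,\ \HH(a,a_n).
\]
As the sets $\HH(a,a_i)$ are pairwise disjoint, each chosen halfspace contains the corresponding point of the list $x,y,a_2,\dots,a_n$ and no other point of that list. They all contain $c$ and miss $a$. So they are $n+1$ pairwise transverse halfspaces, which is impossible.

It follows that $|\cdot|$ embeds $[a,a_i]$ isometrically in $[0,|a_i|]$. The embedding is onto because $[a,a_i]$ is connected. Thus $[a,b]$ is the required box.

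(2) Let $\hh_1,\dots,\hh_n$ be pairwise transverse. Helly's theorem gives a point $p$ in none of them, a point $c$ in all of them, and then points $p_i\in[p,c]$ such that $p_i\in\hh_j$ exactly when $i=j$. In the lattice $[p,c]$, set
\[
a=\bigvee_{i\ne j}(p_i\wedge p_j),\qquad a_i=a\vee p_i\in[a,c],
\]
with $a=p$ if $n=1$. Then $a_i\in\hh_i$ and $a\notin\hh_i$, so $a_i\neq a$. For $i\ne j$, distributivity gives $a=a_i\wedge a_j\in[a_i,a_j]$. So $a_1,\dots,a_n$ is a star at $a$ lying in $[a,c]$.
\end{proof}

\section{Transitive actions and separability}\label{transitive}

In Subsections \ref{sub_projection} and \ref{sub_extension}, $X$ is a homogeneous connected separable median space of finite rank $n\ge1$. We show first that a cube is a neighbourhood of its centre, and then that there are arbitrarily large cubes.

\subsection{Projection onto a cube}\label{sub_projection}

\begin{prop}\label{ball}
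Every cube of radius $R$ and centre $o$ in $X$ contains the ball $B(o,R)$.
\end{prop}

The proof rests on the following lemma, which is the only place where separability is used. Given a cube $Q$, let $\pi_1,\dots,\pi_n\colon X\to\RR$ be the coordinates of $\pi_Q$. By Proposition \ref{projection}, the sets $\{\pi_i>t\}$ and $\{\pi_i<t\}$ are convex and have convex complements.

\begin{lem}\label{fibre}
Every cube $Q$ contains a point $q$ such that $\pi_Q^{-1}(q)=\{q\}$.
\end{lem}

\begin{proof}
Write $Q=[-r,r]^n$, and let $q_t=(t,\dots,t)$ for $|t|<r$. Suppose that every $q_t$ is the projection of a point $y_t\ne q_t$. Then $\rho_t:=d(y_t,Q)>0$. Since $X$ is separable, the uncountably many balls $B(y_t,\rho_t)$ are not pairwise disjoint. So there are $s<t$ with
\[
d(y_s,y_t)<\rho_s+\rho_t.
\]
By this inequality no point of $Q$ lies in $[y_s,y_t]$. Hence some halfspace $\hh$ contains $y_s$ and $y_t$ and is disjoint from $Q$.

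The halfspaces $\hh_i=\{\pi_i>s\}$, for $1\le i\le n$, are pairwise transverse, as one sees in $Q$. Each of them is also transverse to $\hh$, since
\[
y_t\in\hh\cap\hh_i,\qquad y_s\in\hh\cap\hh_i^c,\qquad q_t\in\hh^c\cap\hh_i,\qquad q_s\in\hh^c\cap\hh_i^c.
\]
This is impossible in rank $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ball}]
Let $Q$ be the cube, and let $q\in Q$ be given by Lemma \ref{fibre}. Then $X\setminus\{q\}$ is the union of the $2n$ convex sets $\{\pi_i>\pi_i(q)\}$ and $\{\pi_i<\pi_i(q)\}$. A convex set that misses $q$ contains at most one point of a star at $q$. So a star at $q$ has at most $2n$ points, and by homogeneity so does every star in $X$.

Now let $y\in B(o,R)$ and $p=\pi_Q(y)$. As $\pi_Q$ is $1$-Lipschitz, $d(o,p)<R$. For small $\delta>0$, the $2n$ points $p\pm\delta e_i$ therefore lie in $Q$, and they form a star at $p$. If $y\ne p$, then by (\ref{gate}) adding $y$ gives a star with $2n+1$ points. Hence $y=p\in Q$.
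\end{proof}

\subsection{Extension lemma}\label{sub_extension}

By Proposition \ref{box} and homogeneity, there is $\epsilon>0$ such that every $x\in X$ is the centre of a cube $Q_x$ of radius $2\epsilon$. By Proposition \ref{ball} we have $B(x,2\epsilon)\subseteq Q_x$.

Call an interval a \term{segment} if it is isometric to a non-degenerate interval of $\RR$. In any box, the segments are the intervals whose endpoints differ in exactly one coordinate.

\begin{lem}\label{extension}
If $X$ contains a box with sides $l_1,\dots,l_n\ge\epsilon$, then it contains a box with sides $l_1+\epsilon,l_2,\dots,l_n$.
\end{lem}

\begin{proof}
Let $Q=\prod_i[0,l_i]$ be the box. Consider its corners $a=0$, $a_i=l_ie_i$ and $b=(l_1,\dots,l_n)$, and the face $F=[a_1,b]$ on which the first coordinate equals $l_1$.

For $x\in F$, let $x^-=x-\epsilon e_1\in Q$. This point lies in $Q_x$ and $[x^-,x]$ is a segment, so $x^-$ is on a coordinate axis of $Q_x$. Let $x^+$ be the opposite point of that axis. Thus $[x^-,x^+]$ is a segment with midpoint $x$.

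\smallskip
\noindent\textbf{Claim 1:} \emph{$\pi_Q(x^+)=x$ for every $x\in F$.}

By (\ref{gate}), the point $z=\pi_Q(x^+)$ lies in $[x,x^+]$. So $[x^-,z]$ is a segment of $Q$ containing $[x^-,x]$. It must be parallel to the first axis of $Q$, and so it cannot go beyond $F$. Hence $z=x$.

\smallskip
\noindent\textbf{Claim 2:} \emph{If $x,y\in F$ and $d(x,y)<\epsilon$, then $x^+\in[x,y^+]$.}

In $Q$ we see that $[x^-,y]=[x,y^-]$. The points $y,y^-,y^+$ lie in $B(x,2\epsilon)\subseteq Q_x$, and we now compute in coordinates on $Q_x$ for which $x=0$ and $x^\pm=\pm\epsilon e_1$. Comparing the centres of the two equal intervals gives $x^-+y=x+y^-$. So $y^-=y-\epsilon e_1$. As $[y^-,y^+]$ is a segment with midpoint $y$, it follows that $y^+=y+\epsilon e_1$. The first coordinate of $y$ is non-negative because $x\in[x^-,y]$. That of $y^+$ is thus at least $\epsilon$, which proves the claim.

\smallskip
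Let $I=[a,b^+]$. By Claim 1 and (\ref{gate}), $I$ contains $b$, and hence all of $Q$. By Claim 2 and the convexity of $I$, if $x,y\in F$ are less than $\epsilon$ apart and $y^+\in I$, then $x^+\in I$. Going from $b$ to $a_1$ by small steps in $F$, we obtain $a_1^+\in I$.

Again by Claim 1 and (\ref{gate}), $a_1$ lies between $a_1^+$ and every point of $Q$. Hence $d(a,a_1^+)=l_1+\epsilon$, and $a\in[a_1,a_j]\subseteq[a_1^+,a_j]$ for $j\ge2$. So $a_1^+,a_2,\dots,a_n$ is a star at $a$ lying in $I$, and Proposition \ref{box}(1) gives the required box.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{separable}}

\begin{proof}[Proof of Theorem \ref{separable}]
A space of rank $0$ is a point, so assume $n\geq 1$ and fix $o\in X$. Starting from $Q_o$ and applying Lemma \ref{extension} repeatedly to each side, we find cubes of every radius $k$. By homogeneity we may centre them at $o$. Proposition \ref{ball} then gives, for every integer $k\geq 1$, an isometry $f_k$ from $B(o,k)$ onto the ball $B(0,k)$ of $(\RR^n,\ell^1)$, with $f_k(o)=0$.

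In particular the closed balls of $X$ are compact. By the Arzel\`a--Ascoli theorem, a subsequence of $(f_k)$ converges, uniformly on each of them, to an isometric embedding $f\colon X\to(\RR^n,\ell^1)$. For $k>R$, the map $f_k$ sends the closed $R$-ball about $o$ onto the closed $R$-ball about $0$. By compactness so does $f$. Hence $f$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to check that $X$ is separable. By homogeneity and local compactness, there is $\delta>0$ such that all closed balls of radius $2\delta$ are compact. A compact set is covered by finitely many $\delta$-balls, so its closed $\delta$-neighbourhood is again compact. Taking such neighbourhoods repeatedly, starting from a point, gives a sequence of compact sets whose union is open and closed. By connectedness this union is $X$, which is therefore separable.
\end{proof}

\subsection{A comment on branched halfspaces}

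Let $\HH_x$ be the set of halfspaces $\hh$ with $x\in\overline{\hh}\cap\overline{\hh^c}$. In \cite{Messaci}, Theorem \ref{main} is deduced from a dichotomy concerning $\HH_x$ (Theorem 5.1 there). We did not need it, but our argument recovers it, without the assumption of completeness made there.

\begin{prop}
Let $X$ be a homogeneous connected median space of finite rank $n\ge1$, and let $o\in X$. If $\HH_o$ contains three pairwise disjoint halfspaces, then $X$ is neither locally compact nor separable. Otherwise $X$ is isometric to $(\RR^n,\ell^1)$.
\end{prop}

\begin{proof}
The first assertion follows from Theorems \ref{main} and \ref{separable}, since $(\RR^n,\ell^1)$ has no three pairwise disjoint halfspaces. For the second, let $Q$ be any cube. By homogeneity we may assume that its centre is $o$. As separability entered only through Lemma \ref{fibre}, it suffices to show that $\pi_Q^{-1}(o)=\{o\}$.

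Suppose that $\pi_Q(y)=o$ with $y\ne o$. Since $[o,y]$ is connected, it contains points $y_k\neq o$ converging to $o$. For each $k$, choose a halfspace that contains $y_k$ but not $o$. These halfspaces all contain $y$, so any two are nested or transverse. By Ramsey's theorem and finiteness of the rank, an infinite subsequence is pairwise nested. Its union $\hh$ is a halfspace in $\HH_o$ that contains $y$ but not $o$. By (\ref{gate}), $\hh$ is disjoint from $Q$.

If $\hh$ meets one of the halfspaces $\{\pi_i>0\}$, $\{\pi_i<0\}$, then it is transverse to it, the other three intersections being provided by $y$ and by points of $Q$. In rank $n$ this cannot happen for every $i$. So for some $i$ the halfspaces $\hh$, $\{\pi_i>0\}$ and $\{\pi_i<0\}$ are pairwise disjoint members of $\HH_o$, a contradiction.
\end{proof}

\end{document}
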